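\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Embedded tori with the same Moebius metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Ma and Wang \cite{LMW} proved that a hypersurface of dimension $n\geq 4$
is determined by its Moebius metric unless it has a principal curvature of
multiplicity at least $n-2$. Surfaces have no such local rigidity, and the
question becomes whether a closed surface is determined by its Moebius metric.
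We show that it is not, even if it is embedded, real analytic and free of
umbilical points. For every $N$ we construct $N$ tori in $\Sf^3$ with these
properties that share their Moebius metric and are pairwise non-congruent.
They can be taken to be all unknotted, or to be tubes around pairwise distinct
torus knots. We also find embedded real analytic tori, as close as desired to
the Clifford torus, that admit continuous non-trivial deformations preserving
the Moebius metric.
\end{abstract}

\section{Introduction}

Let $f\colon M^2\to\Sf^3$ be an immersion with induced metric $g$ and principal
curvatures $\kappa_1,\kappa_2$. The symmetric tensor
\be\label{moeb}
g^*=(\kappa_1-\kappa_2)^2g
\ee
does not change if the round metric of $\Sf^3$ is replaced by a conformal one.
In particular, it is invariant under Moebius transformations, and it makes no
difference whether we work in $\Sf^3$ or in $\R^3$. Away from the umbilical
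points, $g^*$ is a Riemannian metric, called the \emph{Moebius metric} of $f$.
To prescribe it is to prescribe the conformal structure of the surface together
with the density of its Willmore energy.

The Moebius metric is defined for submanifolds of any dimension, and it is the
basic invariant in Wang's approach \cite{Wa} to their Moebius geometry. Li, Ma
and Wang \cite{LMW} asked to what extent it determines a hypersurface. They
proved that it does so, up to a Moebius transformation, if the dimension is
$n\geq 4$ and all principal curvatures have multiplicity less than $n-2$. The
exceptional hypersurfaces are studied in \cite{LMW} and \cite{JT}.

For $n=2$ the situation is different. It is pointed out in the introduction of
\cite{LMW} that a surface with a given Moebius metric is in general highly
deformable, so that the problem should be posed under further restrictions.
Local deformations are known, for instance, for Willmore surfaces and for
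isothermic surfaces; see \cite{BPP} and \cite{FI}. The classical restriction in
such a situation is to consider closed surfaces. The model is the Bonnet
problem, in which one prescribes the induced metric and the mean curvature.
Lawson and Tribuzy \cite{LT} showed that a closed oriented surface with
non-constant mean curvature has at most one non-congruent mate. Bobenko,
Hoffmann and Sageman-Furnas \cite{BHS} found real analytic immersed tori that
do have one.

Some closed surfaces with the same Moebius metric are easy to come by. The
members of a Bonnet pair have the same tensor \eqref{moeb}. So do the Willmore
spheres of Bryant \cite{Br} that come from one associated family of minimal
surfaces, but these have umbilical points and self-intersections. If a surface
contains a bump surrounded by a planar region, then reflecting the bump
preserves \eqref{moeb}, but such a surface is neither umbilic-free nor analytic.

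The purpose of this article is to answer the global question for surfaces that
have none of these defects. We ask whether a closed surface that is embedded,
real analytic and umbilic-free is determined by its Moebius metric, at least up
to a bounded number of choices or up to isotopy. To our knowledge, none of these
questions has been answered before. A closed umbilic-free surface in $\Sf^3$
that is embedded must be a torus, for it is orientable and carries a line field.

To state the result, let $p>q\geq 1$ be coprime integers, and let the circle act
on $\Sf^3\subset\C^2$ by
\be\label{action}
R_t(z,w)=(e^{\ii pt}z,e^{\ii qt}w).
\ee
The orbit of a point with $zw\neq 0$ is a \emph{torus knot of type $(p,q)$}. It
is trivial if $q=1$, and the knots given by distinct pairs with $q\geq 2$ are
non-trivial and pairwise inequivalent (see \cite{Ro}).

\begin{theorem}\label{thm:main}
Let $(p_i,q_i)$, $1\leq i\leq N$, be distinct pairs of coprime positive integers
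such that $q_i<p_j$ for all $i,j$. Then there exist umbilic-free real analytic
embeddings $f_1,\ldots,f_N\colon T^2\to\Sf^3$ of a torus, all with the same
Moebius metric, such that:
\begin{itemize}
\item[(i)] $f_i(T^2)$ bounds a tubular neighborhood of a torus knot of type
$(p_i,q_i)$;
\item[(ii)] no Moebius transformation maps $f_i(T^2)$ onto $f_j(T^2)$ if
$i\neq j$.
\end{itemize}
\end{theorem}

The pairs $(2,1),(3,1),\ldots,(N+1,1)$ give $N$ unknotted tori with the same
Moebius metric. Hence there is no bound like that of Lawson and Tribuzy, even
within one isotopy class. The pairs $(3,2),(5,2),\ldots,(2N+1,2)$ give $N$ tori
no two of which are isotopic. The pairs $(3,1)$ and $(3,2)$ show that the
Moebius metric does not even detect whether a torus is knotted.

Our second result shows that continuous deformations also occur.

\begin{theorem}\label{thm:flat}
Every $C^\infty$-neighborhood of the Clifford torus contains an embedded real
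analytic torus $f\colon T^2\to\Sf^3$ that has flat Moebius metric and is not an
orbit of a group of Moebius transformations. Moreover, $f$ belongs to a real
analytic one-parameter family of embeddings with the same Moebius metric, no two
of which differ by a Moebius transformation.
\end{theorem}

The members of this family have a common image, along which they slide. They
are thus of the same nature as the deformations of Cartan's isoparametric
hypersurface discussed in \cite{LMW}, whereas the tori in Theorem~\ref{thm:main}
are different as subsets. Theorem~\ref{thm:flat} may be compared with a result
of Ma and Wang \cite{MW}, by which a Willmore surface in $\Sf^3$ with flat
Moebius metric is locally Moebius equivalent to the Clifford torus. We do not
know whether there are continuous families with non-congruent images, nor
whether the condition $q_i<p_j$ in Theorem~\ref{thm:main} can be dropped.

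All our tori are invariant under actions of the form \eqref{action}. Such
surfaces were studied by Pinkall \cite{Pi} for the Hopf action, and by Ferus and
Pedit \cite{FP} and Heller \cite{He} in general. The Moebius metric of an
invariant torus is determined by the length of its profile curve, by the integral
of a certain function $\tau$ over the region that the curve encloses, and by the
function $k^2+\tau^2$ along the curve, where $k$ is the geodesic curvature. As
in Bour's classical theorem on helicoidal surfaces, we compare surfaces that are
invariant under different groups. The difficulty is to close up all the profile
curves at once while keeping them simple and analytic. This is done by the
following result, which has no reference to Moebius geometry.

\begin{theorem}\label{thm:curves}
For $1\leq i\leq N$, $N\geq 2$, let $\tau_i$ be a real analytic function on an
oriented real analytic Riemannian surface $B_i$, and let $o_i\in B_i$. Assume
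that the values $\tau_i(o_i)$ are all equal to some $\tau_0>0$, and that the
numbers $\|\nabla\tau_i(o_i)\|$ are non-zero and pairwise distinct. Then there
exist discs $D_i\subset B_i$, arbitrarily close to $o_i$, whose positively
oriented boundaries are simple closed real analytic unit-speed curves
$\gamma_i$ such that:
\begin{itemize}
\item[(i)] the length of $\gamma_i$ and the integral $\int_{D_i}\tau_i\,dA$ do
not depend on $i$;
\item[(ii)] if $k_{\gamma_i}$ is the geodesic curvature of $\gamma_i$, then
$k_{\gamma_i}^2+(\tau_i\circ\gamma_i)^2$ does not depend on $i$, and it is not
constant.
\end{itemize}
\end{theorem}

Condition $(ii)$ leaves the sign of each curvature free. However, the curvature
of $\gamma_i$ can vanish only when $(\tau_i\circ\gamma_i)^2$ is the largest of
the $N$ functions $(\tau_j\circ\gamma_j)^2$. We construct plane curves along
which these functions take turns at being the largest, so that the curves can
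change their direction of turning independently. The curves are then closed up
by a topological argument that starts from piecewise constant curvature, an idea
that goes back to Gluck's proof of the converse of the four vertex theorem
\cite{Gl}.

\section{Equivariant tori in the three-sphere}

This section collects the facts on tori invariant under \eqref{action} that we
need. Formula \eqref{tau} and the computation of the shape operator are known
(see Section~2 of \cite{He}); we include the short proofs to fix normalizations.

On the open set where $zw\neq 0$, write
$(z,w)=(\cos\varphi\, e^{\ii\alpha},\sin\varphi\, e^{\ii\beta})$ with
$0<\varphi<\pi/2$. There the action \eqref{action} is free. It is generated by
$\xi=p\,\partial_\alpha+q\,\partial_\beta$, whose squared length is
$$
h=p^2\cos^2\varphi+q^2\sin^2\varphi .
$$
The orbits are the fibers of the map $\Pi=(\varphi,\psi)$, where
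$\psi=q\alpha-p\beta$, onto the cylinder $B=(0,\pi/2)\times\R/2\pi\Z$.

Let $\hat g$ be the round metric divided by $h$. Then $\xi$ is a unit Killing
field of $\hat g$, with dual one-form
$\omega=h^{-1}(p\cos^2\varphi\,d\alpha+q\sin^2\varphi\,d\beta)$, and Lagrange's
identity gives
\be\label{base}
\hat g=\omega^2+\frac{\cos^2\varphi\sin^2\varphi}{h^2}\,d\psi^2
+\frac{d\varphi^2}{h}.
\ee
We endow $B$ with the metric given by the last two terms, so that $\Pi$ is a
Riemannian submersion, and we orient $B$ by $d\psi\wedge d\varphi$. Since
$d\omega=2pq\,h^{-2}\cos\varphi\sin\varphi\;d\psi\wedge d\varphi$, we have
\be\label{tau}
d\omega=\Pi^*(\tau\,dA),\qquad\mbox{where}\quad\tau=\frac{2pq}{\sqrt h}.
\ee
The function $\tau$ increases with $\varphi$ and takes all values in $(2q,2p)$.
From $\|\nabla\tau\|^2=h\,(d\tau/d\varphi)^2$ we obtain
\be\label{grad}
4\|\nabla\tau\|^2=(\tau^2-4q^2)(4p^2-\tau^2).
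\ee

\begin{proposition}\label{prop:metric}
Let $\gamma$ be a simple closed real analytic unit-speed curve in $B$ with length
$\ell$ and geodesic curvature $k$, and let $\tilde\gamma$ be a horizontal lift of
$\gamma$. Then $f(s,t)=R_t\tilde\gamma(s)$ defines an umbilic-free real analytic
embedding of $\R^2/\Gamma$, where $\Gamma$ is generated by $(0,2\pi)$ and a
vector $(\ell,\Phi)$. Its Moebius metric is
\be\label{gstar}
g^*=\Lambda(s)(ds^2+dt^2),\qquad \Lambda=k^2+(\tau\circ\gamma)^2 .
\ee
If $\gamma$ is the positively oriented boundary of a disc $D$, then one can take
$\Phi=\int_D\tau\,dA$.
\end{proposition}

\begin{proof}
Choose $\Phi$ such that $\tilde\gamma(s+\ell)=R_{-\Phi}\tilde\gamma(s)$. Since
the action is free and $\gamma$ is simple, $f$ embeds $\R^2/\Gamma$ onto the
preimage of $\gamma$. If $\gamma$ bounds $D$, take a section $\sigma$ of $\Pi$
over $D$ and write $\tilde\gamma(s)=R_{u(s)}\sigma(\gamma(s))$. Then
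$u'=-\sigma^*\omega(\gamma')$, so $u(\ell)-u(0)=-\int_D\tau\,dA$ by \eqref{tau}
and Stokes' theorem.

By conformal invariance, we may compute $g^*$ using $\hat g$. The fields
$T=f_*\partial_s$ and $\xi=f_*\partial_t$ are orthonormal, and the horizontal
lift $\mathbf n$ of the unit normal of $\gamma$ is a unit normal of $f$. Because
$\Pi$ is a Riemannian submersion, $\hat g(\hat\nabla_TT,\mathbf n)=k$. Because
$\xi$ is a unit Killing field, $\hat\nabla_\xi\xi=0$ and
$2\hat g(\hat\nabla_T\xi,\mathbf n)=d\omega(T,\mathbf n)=\tau$. Hence, in the
frame $\{T,\xi\}$, the traceless part of the second fundamental form is
\be\label{shape}
\frac12\begin{pmatrix}k&\tau\\ \tau&-k\end{pmatrix}.
\ee
Thus $(\kappa_1-\kappa_2)^2=k^2+\tau^2>0$, and \eqref{gstar} follows.
\end{proof}

\begin{proposition}\label{prop:type}
Let $f_1$ and $f_2$ be as in Proposition~\ref{prop:metric} for pairs $(p_1,q_1)$
and $(p_2,q_2)$, and assume that neither of the corresponding functions
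$\Lambda$ is constant. If a Moebius transformation $\Psi$ maps the image of $f_1$
onto that of $f_2$, then $(p_1,q_1)=(p_2,q_2)$.
\end{proposition}

\begin{proof}
Conformal vector fields on a flat torus are constant. Since $\Lambda$ is not
constant, the Killing fields of \eqref{gstar} are therefore the multiples of
$\partial_t$. The map $f_2^{-1}\circ\Psi\circ f_1$ is an isometry between the
Moebius metrics, and the flow of $\partial_t$ has least period $2\pi$ on both
tori. Hence this map takes $\partial_t$ to $\pm\partial_t$.

If $R^1$ and $R^2$ denote the two actions, it follows that
$\Psi R^1_t\Psi^{-1}=R^2_{\pm t}$ on the image of $f_2$. This surface is not
contained in a round sphere, so the equality holds on all of $\Sf^3$. Then the
generators of $R^1$ and $R^2$ in $\mathfrak{so}(4,1)$ are conjugate up to sign.
Their eigenvalues are $0,\pm\ii p_j,\pm\ii q_j$, for $j=1,2$, and the claim
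follows.
\end{proof}

\section{Proof of Theorem \ref{thm:curves}}

The curves $\gamma_i$ will be small perturbations of rescaled copies of $N$
plane curves, which we describe first.

Let $d_1,\ldots,d_{4N+2}$ be the sequence formed by $N$ repetitions of the block
$3,1,1,3$, followed by $8N-3$ and $1$. For $1\leq i\leq N$ set
$$
\nu_{ij}=\begin{cases}-1&\mbox{if } j\in\{4i-2,\,4i-1,\,4N+1\},\\
\phantom{-}1&\mbox{otherwise.}\end{cases}
$$
The curve $c_i$ starts at the origin and goes up vertically to the line $y=1$.
Then, for $j=1,\ldots,4N+2$, it runs along a semicircle of diameter $d_j$ and
continues vertically across the strip $|y|\leq 1$. The $j$-th semicircle lies in
$y\geq 1$ for odd $j$ and in $y\leq -1$ for even $j$. Its endpoints lie on the
boundary of the strip, and it changes the abscissa by $\nu_{ij}d_j$. Since
$\sum_j\nu_{ij}d_j=0$, the curve returns to the origin, where it stops.

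We parametrize $c_i=(x_i^0,y^0_i)$ by arclength. It is a closed curve of class
$C^1$. Its curvature $k_i^0$ vanishes on the vertical segments and equals
$2(-1)^j\nu_{ij}/d_j$ on the $j$-th semicircle.

\begin{lemma}\label{le:model}
The curves $c_i$ are simple and have total curvature $2\pi$. Their length $L$,
the area $A_0$ that they enclose, and the functions $y^0=y_i^0$ and
$\kappa=|k_i^0|$ do not depend on $i$.
\end{lemma}

\begin{proof}
Suppose that $c_i$ begins its $l$-th block of four semicircles at the abscissa
$b$. The successive abscissae of the vertical segments are then
$$
b,\ b+3,\ b+4,\ b+5,\ b+8\quad\mbox{if }l\neq i,
$$
$$
b,\ b+3,\ b+2,\ b+1,\ b+4\quad\mbox{if }l=i.
$$
The last two semicircles lead from $8N-4$ to $-1$, and from $-1$ to $0$. Thus the
vertical segments are pairwise disjoint, and the diameters of any two
semicircles on the same side of the strip are disjoint or strictly nested.
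Hence $c_i$ is simple.

Each block has total curvature zero, and each of the last two semicircles has
total curvature $\pi$. The claims about $L$, $y_i^0$ and $|k_i^0|$ hold because
they do not involve the signs $\nu_{ij}$. Finally, the enclosed area is
$$
-\oint_{c_i}y\,dx=\sum_j(-1)^j\nu_{ij}\big(d_j+\pi d_j^2/8\big).
$$
In each block the two middle terms cancel, and the remaining terms do not depend
on $i$.
\end{proof}

The next lemma is the reason for giving different signs to the $N$ curves.

\begin{lemma}\label{le:indep}
The $4N$ functions $k_i^0$, $k_i^0x_i^0$, $k_i^0y^0$, $k_i^0\|c_i\|^2$, for
$1\leq i\leq N$, are linearly independent in $L^1(0,L)$.
\end{lemma}

\begin{proof}
Assume that
$$
\sum_ik_i^0\big(\lambda_{i0}+\lambda_{i1}x_i^0+\lambda_{i2}y^0
+\lambda_{i3}\|c_i\|^2\big)=0 .
$$
Let $(m_{ij},e_j)$, with $e_j=(-1)^{j+1}$, be the center of the $j$-th semicircle
of $c_i$, and let $\varrho=d_j/2$. In terms of an angle $\vartheta\in[0,\pi]$
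that is common to all the curves, on that semicircle we have
$$
x_i^0=m_{ij}-\nu_{ij}\varrho\cos\vartheta,\qquad
y^0=e_j(1+\varrho\sin\vartheta),
$$
$$
\|c_i\|^2=m_{ij}^2+1+\varrho^2-2\nu_{ij}m_{ij}\varrho\cos\vartheta
+2\varrho\sin\vartheta .
$$
The coefficient of $\sin\vartheta$ gives
$\sum_i\nu_{ij}(e_j\lambda_{i2}+2\lambda_{i3})=0$. For $j=1$ and $j=4$ this
yields $\sum_i\lambda_{i2}=\sum_i\lambda_{i3}=0$. For $j=4l-2$ and $j=4l-1$ it
then yields $\lambda_{l2}=\lambda_{l3}=0$, for each $l$.

The coefficient of $\cos\vartheta$ and the constant term now give
\be\label{rest}
\sum_i\lambda_{i1}=0,\qquad
\sum_i\nu_{ij}(\lambda_{i0}+\lambda_{i1}m_{ij})=0 .
\ee
Take $j=4l+1$ with $0\leq l\leq N-1$. Then $\nu_{ij}=1$ for all $i$, whereas
$m_{ij}$ equals $8l-5/2$ for $i\leq l$ and $8l+3/2$ for $i>l$. Hence
$$
\sum_i\lambda_{i0}=4\sum_{i\leq l}\lambda_{i1},\qquad 0\leq l\leq N-1 .
$$
Together with the first equation in \eqref{rest}, this implies that
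$\sum_i\lambda_{i0}=0$ and that all the $\lambda_{i1}$ vanish. Taking $j=4l-2$ in
\eqref{rest}, we conclude that $\lambda_{l0}=0$ for each $l$.
\end{proof}

Given $k_1,\ldots,k_N\in L^1(0,L)$, consider the solution
$X=(x_i,y_i,\theta_i,A_i)_{1\leq i\leq N}$, with values in $\R^{4N}$, of
\be\label{flat}
x_i'=\cos\theta_i,\qquad y_i'=\sin\theta_i,\qquad\theta_i'=k_i,\qquad
A_i'=-y_i\cos\theta_i .
\ee
Here and below, the initial conditions are
$(x_i,y_i,\theta_i,A_i)(0)=(0,0,\pi/2,0)$. The solution depends continuously, in
the uniform norm, on the $k_i\in L^1(0,L)$. We denote by $X^0$ the solution for
$k_i=k_i^0$. By Lemma~\ref{le:model}, each group of four components of $X^0(L)$
equals $(0,0,5\pi/2,A_0)$.

\begin{lemma}\label{le:onto}
There exist $L$-periodic trigonometric polynomials $\phi_1,\ldots,\phi_{4N}$ with
the following property. For $a\in\R^{4N}$, set $w_a=1+\sum_la_l\phi_l$, and let
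$X^a$ solve \eqref{flat} with $k_i=w_ak_i^0$. Then the smooth map
$E^0(a)=X^a(L)-X^0(L)$ has invertible differential at $a=0$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\C$, and denote by a dot the first variation that
corresponds to $\dot k_i=\phi k_i^0$. Then
$$
\dot\theta_i(L)=\int_0^L\phi k_i^0\,du,\qquad
\dot c_i(s)=\ii\int_0^s\phi(u)k_i^0(u)\big(c_i(s)-c_i(u)\big)\,du .
$$
In particular, $\dot c_i(L)=-\ii\int_0^L\phi k_i^0c_i\,du$. Next,
$$
A_i(L)=\frac12\int_0^L(x_iy_i'-y_ix_i')\,ds-\frac12x_i(L)y_i(L).
$$
Since $c_i(0)=c_i(L)=0$, integrating by parts and then changing the order of
integration gives
$$
\dot A_i(L)=\int_0^L\det(\dot c_i,c_i')\,ds
=-\frac12\int_0^L\phi k_i^0\|c_i\|^2\,du .
$$
Thus, up to order and non-zero factors, the components of $\dot X(L)$ are the
integrals of $\phi$ against the functions in Lemma~\ref{le:indep}. By that lemma,
the linear map $\phi\mapsto\dot X(L)$ from the trigonometric polynomials to
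$\R^{4N}$ is onto. We take for the $\phi_l$ preimages of a basis.
\end{proof}

We now choose the points at which the curvatures will change sign. The numbers
$$
\mu_i=2\tau_0\|\nabla\tau_i(o_i)\|
$$
are positive and distinct. Fix $\delta>0$ such that $\delta\mu_i<1$ for all $i$.
The affine functions $y\mapsto\mu_i(y-\delta\mu_i/2)$ satisfy
\be\label{lead}
\mu_i(y-\delta\mu_i/2)-\mu_j(y-\delta\mu_j/2)=\frac\delta2(\mu_i-\mu_j)^2
\qquad\mbox{at } y=\delta\mu_i .
\ee
Hence the $i$-th of them is strictly the largest at the height $\delta\mu_i$.

Consider the vertical segments of $c_i$ that join two semicircles on which
$k_i^0$ has opposite signs. Let $Z_i\subset\R/L\Z$ be the set of parameters at
which $c_i$ passes through the height $\delta\mu_i$ on one of these segments.
Each $Z_i$ is non-empty and has an even number of elements. The sets $Z_i$ are
pairwise disjoint, because $y^0$ is common to all the curves. Therefore, for a
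suitable choice of sign,
$$
u_i(s)=\pm\prod_{z\in Z_i}\sin\frac{\pi(s-z)}{L}
$$
is an $L$-periodic analytic function with zero set $Z_i$, and
$k_i^0=\mathrm{sgn}(u_i)\,\kappa$. Put
$$
U=\prod_lu_l,\qquad U_i=\prod_{l\neq i}u_l,\qquad
\chi_i=\frac{U_i^2}{\sum_lU_l^2}.
$$
The denominator is positive, since at most one $u_l$ vanishes at any point. The
functions $\chi_i$ are analytic and add up to $1$. On $Z_i$ we have $\chi_i=1$
and $\chi_l=0$ for $l\neq i$. Moreover, $\chi_i/u_j^2$ is analytic for $i\neq j$.

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Choose positively oriented geodesic parallel coordinates $(v,r)$ centered at
$o_i$, such that the metric of $B_i$ is $W_i(v,r)^2dv^2+dr^2$ with $W_i(0,0)=1$,
and such that $\partial_r$ points along $\nabla\tau_i$ at $o_i$. If a unit-speed
curve makes the angle $\theta$ with $\partial_v$, then its geodesic curvature is
\be\label{geod}
\theta'-\frac{\partial_rW_i}{W_i}\cos\theta .
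\ee
For small $\eps>0$ we rescale these coordinates by
\be\label{scale}
v=\eps x,\qquad r=\eps(y-\delta\mu_i/2),
\ee
and we regard $\tau_i$, $W_i$ and $\partial_rW_i$ as functions of $(x,y,\eps)$.
The functions
$$
Q_i=\frac{\tau_i^2-\tau_0^2}{\eps},\qquad
G_i=\frac1{\tau_0}\int_0^y\tau_iW_i\,dy
$$
extend analytically to $\eps=0$, where $Q_i=\mu_i(y-\delta\mu_i/2)$ and $G_i=y$.

Let $\rho$ be a positive $L$-periodic trigonometric polynomial, to be chosen
below, and let $a\in\R^{4N}$. We consider the coupled system
\be\label{system}
\begin{aligned}
x_i'&=\frac{\cos\theta_i}{W_i},&\qquad y_i'&=\sin\theta_i,\\
\theta_i'&=k_i+\eps\,\frac{\partial_rW_i}{W_i}\cos\theta_i,&\qquad
A_i'&=-\frac{G_i\cos\theta_i}{W_i},
\end{aligned}
\ee
in which $W_i$, $\partial_rW_i$, $G_i$ and $Q_i$ are evaluated at
$(x_i,y_i,\eps)$, and
\be\label{control}
k_j=u_j\sqrt{(U_j\rho\,w_a)^2+\eps^3S_j},\qquad
S_j=\sum_{i\neq j}\frac{\chi_i}{u_j^2}\,(Q_i-Q_j).
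\ee
The right-hand side is analytic in $(s,X,a)$ wherever all the radicands are
positive. Since $\sum_i\chi_i=1$, we have
\be\label{same}
k_j^2+\eps^3Q_j=(U\rho\,w_a)^2+\eps^3\sum_i\chi_iQ_i ,
\ee
and this does not depend on $j$. We will choose $\rho$, $\eps$ and $a$ so that the
solution closes up.

\medskip
\noindent\emph{Step 1: positivity of the radicands.}
For $\eta>0$, consider the compact set
$$
\mathcal T=\{(s,X):0\leq s\leq L,\ \|X-X^0(s)\|\leq\eta\}.
$$
The zero set of $U_j$ is $\bigcup_{i\neq j}Z_i$. If $z\in Z_i$ with $i\neq j$,
then \eqref{lead} shows that
$$
S_j=\frac{\delta(\mu_i-\mu_j)^2}{2u_j(z)^2}>0
\qquad\mbox{at }(s,X,\eps)=(z,X^0(z),0).
$$
The function $S_j$ involves neither $\rho$ nor $a$. Hence we can fix $\eta>0$ and
a neighborhood $V_j$ of the zero set of $U_j$ such that $S_j>0$ at all points of
$\mathcal T$ with $s\in V_j$, for all $j$ and all small $\eps$. Outside $V_j$ the
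function $U_j^2$ is bounded away from zero, and $S_j$ is bounded on $\mathcal T$
uniformly in $\eps$.

It follows that, for any given $\rho$, all the radicands in \eqref{control} are
positive on $\mathcal T$ if $w_a\geq1/2$ and $\eps$ is small enough. In addition,
\be\label{limit}
k_j\longrightarrow\mathrm{sgn}(u_j)\,|U|\,\rho\,w_a\qquad\mbox{as }\eps\to0,
\ee
uniformly on $\mathcal T$ and in $a$.

Embeddings form an open set in the $C^1$-topology. So, decreasing $\eta$, we may
also assume that for small $\eps$ any closed curve $(x_i,y_i)$ given by a solution
of \eqref{system} in $\mathcal T$ is simple and positively oriented.

\medskip
\noindent\emph{Step 2: closing up.}
Let $P$ be the differential at $0$ of the map $E^0$ in Lemma~\ref{le:onto}.
Choose $r_1>0$ so small that, for $\|a\|\leq r_1$,
$$
w_a\geq\frac12,\qquad\sup_{[0,L]}\|X^a-X^0\|\leq\frac\eta3,\qquad
\|P^{-1}E^0(a)-a\|\leq\frac{r_1}2 .
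$$
Then fix $0<\eta_1<\eta/3$ such that $2\eta_1\|P^{-1}\|\leq r_1/2$.

The function $\kappa$ vanishes near the zeros of $U$. Hence $\kappa/|U|$, extended
by zero, is non-negative, bounded and piecewise continuous. It is therefore a
limit in $L^1$ of positive trigonometric polynomials. Thus we can choose $\rho$
with $|U|\rho$ as close to $\kappa$ in $L^1$ as we wish. We fix $\rho$ such that,
for all $\|a\|\leq r_1$, the solution of \eqref{flat} with the limit curvatures in
\eqref{limit} is uniformly within $\eta_1$ of $X^a$.

As $\eps\to0$, the right-hand side of \eqref{system} converges, uniformly on
$\mathcal T$ and in $a$, to that of \eqref{flat} with these limit curvatures. The
latter is Lipschitz in $X$. By Gronwall's inequality, for all small $\eps$ and all
$\|a\|\leq r_1$, the solution $X^{a,\eps}$ of \eqref{system} exists on $[0,L]$,
stays in $\mathcal T$, and is uniformly within $2\eta_1$ of $X^a$.

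Fix such an $\eps$. The map $E(a)=X^{a,\eps}(L)-X^0(L)$ is continuous, and
$$
\|a-P^{-1}E(a)\|\leq\|a-P^{-1}E^0(a)\|+2\eta_1\|P^{-1}\|\leq r_1 .
$$
By Brouwer's theorem, $a\mapsto a-P^{-1}E(a)$ has a fixed point in the ball
$\|a\|\leq r_1$. For this value of $a$ we have
\be\label{closed}
(x_i,y_i,\theta_i,A_i)(L)=(0,0,5\pi/2,A_0),\qquad 1\leq i\leq N .
\ee

\medskip
\noindent\emph{Step 3: conclusion.}
The equations for the functions $x_i,y_i,\theta_i$ do not involve the $A_i$. They
are $L$-periodic in $s$ and $2\pi$-periodic in each $\theta_i$. By \eqref{closed},
their solution extends periodically, with $\theta_i$ taken modulo $2\pi$. It is
analytic, because the radicands are positive along it.

Let $\gamma_i(\eps s)\in B_i$ be the point that corresponds to $(x_i(s),y_i(s))$
under \eqref{scale}. Then $\gamma_i$ is a closed analytic unit-speed curve of
length $\eps L$. By Step~1, it is the positively oriented boundary of a disc
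$D_i$, which shrinks to $o_i$ as $\eps\to0$. Green's theorem and \eqref{closed}
give
$$
\int_{D_i}\tau_i\,dA=-\eps^2\tau_0\oint G_i\,dx_i=\eps^2\tau_0A_0 .
$$
This proves part $(i)$.

By \eqref{geod}, the geodesic curvature of $\gamma_i$ is $k_i/\eps$. Hence
$$
k_{\gamma_i}^2+(\tau_i\circ\gamma_i)^2
=\eps^{-2}\big(k_i^2+\eps^3Q_i\big)+\tau_0^2 ,
$$
which does not depend on $i$ by \eqref{same}. On $Z_1$ we have $k_1=0$, so this
function is close to $\tau_0^2$ there. On the other hand, \eqref{system} and
\eqref{closed} give $\int_0^Lk_1\,ds=2\pi+O(\eps)$, so its maximum is at least
$(\pi/\eps L)^2$. Thus it is not constant if $\eps$ is small, and part $(ii)$
follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:flat}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $N\geq2$. Let $B_i$ and $\tau_i$ be the surface and the
function that Section~2 associates with $(p_i,q_i)$. By assumption, the interval
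$$
I=(2\max_iq_i,\ 2\min_ip_i)
$$
is not empty, and it lies in the range of every $\tau_i$. The polynomials
$(\tau^2-4q_i^2)(4p_i^2-\tau^2)$ are positive on $I$ and pairwise distinct. So
there is $\tau_0\in I$ at which they take $N$ distinct values. Choose $o_i\in B_i$
with $\tau_i(o_i)=\tau_0$. In view of \eqref{grad}, Theorem~\ref{thm:curves}
applies, and it provides discs $D_i\subset B_i$ with boundaries $\gamma_i$.

Let $f_i$ be the embedding that Proposition~\ref{prop:metric} associates with
$\gamma_i$. By part $(i)$ of Theorem~\ref{thm:curves}, all the $f_i$ are defined
on the same torus $T^2=\R^2/\Gamma$. By part $(ii)$ and \eqref{gstar}, they have
the same Moebius metric, and $\Lambda$ is not constant. The image of $f_i$ bounds
the solid torus $\Pi^{-1}(D_i)$, whose core is an orbit of type $(p_i,q_i)$.
Finally, the images are pairwise non-congruent by Proposition~\ref{prop:type}.
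\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Fix $(p,q)$. By \eqref{base}, the metric of $B$ is $W(r)^2d\psi^2+dr^2$, where
$$
dr=\frac{d\varphi}{\sqrt h},\qquad
W=\frac1{p^2\cot\varphi+q^2\tan\varphi}.
$$
By \eqref{geod}, the parallels have geodesic curvature $k_*=-W'/W$. This function
vanishes at the value $r_*$ that corresponds to $\tan\varphi=p/q$, and it is
positive for $r>r_*$.

Given $r_0>r_*$, set $\Lambda=k_*(r_0)^2+\tau(r_0)^2$, and define
$k(r)=\sqrt{\Lambda-\tau(r)^2}$ for $r$ near $r_0$. A graph $r=r(\psi)$ that makes
the angle $\theta$ with the parallels has geodesic curvature $k(r)$ if and only if
\be\label{graph}
\frac{dr}{d\psi}=W\tan\theta,\qquad
\frac{d\theta}{d\psi}=\frac{W}{\cos\theta}\big(k(r)-k_*(r)\cos\theta\big).
\ee
The point $(r_0,0)$ is an equilibrium, and $k'(r_0)=-(\tau\tau'/k_*)(r_0)$. Hence
the linearized system is a harmonic oscillator whose squared frequency is
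$$
\Omega(r_0)^2=W^2\Big(k_*'+\frac{\tau\tau'}{k_*}\Big)\Big|_{r=r_0},
$$
provided that this number is positive. Since $\tau\tau'>0$, it tends to $+\infty$
as $r_0$ decreases to $r_*$. Therefore there exist $r_*<r_-<r_+$, as close to
$r_*$ as we wish, and an integer $j$, such that $\Omega>0$ on $[r_-,r_+]$ and
$\Omega(r_-)>j>\Omega(r_+)$.

For $r_0\in[r_-,r_+]$ and small $b>0$, take the solution of \eqref{graph} with
$r(0)=r_0+b$ and $\theta(0)=0$. The function $\theta/b$ extends smoothly to $b=0$,
where it is a non-zero multiple of $\sin(\Omega(r_0)\psi)$. By the implicit
function theorem, $\theta$ has a zero $\Theta(r_0,b)$ that is continuous in
$(r_0,b)$ and satisfies $\Theta(r_0,0)=\pi/\Omega(r_0)$. Thus, for every small
$b>0$, there is $r_0\in[r_-,r_+]$ with $\Theta(r_0,b)=\pi/j$.

The system \eqref{graph} is invariant under
$(\psi,r,\theta)\mapsto(-\psi,r,-\theta)$. Hence the function $r(\psi)$ just found
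is symmetric about both $0$ and $\pi/j$, and so it has period $2\pi/j$. Its graph
is a simple closed analytic curve $\gamma$ in $B$, along which $k^2+\tau^2=\Lambda$
is constant but $\tau$ is not. By Proposition~\ref{prop:metric}, it yields an
analytic embedding $f$ with flat Moebius metric $\Lambda(ds^2+dt^2)$.

The image of $f$ is a graph $\varphi=\varphi(q\alpha-p\beta)$. As $b\to0$, its
$C^\infty$-distance to the product torus $r=r_0$ tends to zero. We make our choices
in this order: first $p=q+1$ large, then $r_\pm$ close to $r_*$, and then $b$
small. In this way the image can be placed in any given neighborhood of the
Clifford torus $\varphi=\pi/4$.

The embeddings $f^\zeta(s,t)=f(s+\zeta,t)$ all have the same Moebius metric.
Suppose that $f^\zeta=\Psi\circ f$ for a Moebius transformation $\Psi$. The
traceless part of the second fundamental form is conformally invariant up to a
scalar factor, and $k^2+\tau^2$ is constant. Hence \eqref{shape} gives
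$(k,\tau)(s+\zeta)=\pm(k,\tau)(s)$ for all $s$. Since $\tau>0$, it follows that
$\zeta$ is a period of the non-constant function $\tau\circ\gamma$. Therefore no
two of the embeddings $f^\zeta$, for $\zeta$ in a short interval, differ by a
Moebius transformation.

Finally, a connected group of Moebius transformations that preserves the image of
$f$ acts on the flat torus by translations. By what we have just seen, these
translations are in the $t$-direction. Hence the image of $f$ is not an orbit.
\end{proof}

\end{document}
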